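# A short proof of the classification of real trivectors in dimension nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovoi, de Graaf and Lê classified the orbits of $\mathrm{SL}(9,\mathbb R)$ on $\bigwedge^3\mathbb R^9$ by computing all stabilizers on a computer and then finding their Galois cohomology. We give a proof that needs no computer. The relevant grading of $E_8$ has odd order, so the known component groups of ungraded centralizers bound the components that matter over $\mathbb R$. Signed permutation matrices then supply all the real forms.

## 1. Introduction

A trivector of an $n$-dimensional space $V$ is an element of $\bigwedge^3V$. For $n\le 8$ the group $\mathrm{GL}(V)$ has finitely many orbits of trivectors. Over $\mathbb C$ they were found by Reichel, Schouten and Gurevich (see [Gu]). Over $\mathbb R$ the cases $n=7$ and $n=8$ are due to Westwick [We] and Djoković [Dj].

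For $n=9$ continuous parameters appear. Vinberg and Elashvili [VE] listed the complex orbits by viewing $\bigwedge^3\mathbb C^9$ as the degree one part of a $\mathbb Z/3$-grading of $E_8$. The real orbits were listed by Borovoi, de Graaf and Lê [BGL1, BGL2], whose proof is the only one we know. It determines each stabilizer with the help of Gröbner bases, computes the first Galois cohomology case by case, and uses second cohomology to find real points. We prove their classification in the following form.

**Theorem 1.1.** *The trivectors described in Section 2 represent every orbit of $\mathrm{SL}(9,\mathbb R)$ on $\bigwedge^3\mathbb R^9$ exactly once, up to the stated equivalences of parameters. In particular:*

1. *There are 146 nonzero nilpotent orbits. Of the 101 complex ones, 62 contain one real orbit, 33 contain two, and 6 contain three.*
2. *The semisimple orbits correspond to the orbits of $\mathrm{GL}(2,\mathbb F_3)$ on $\mathbb R^4$.*
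3. *The number of orbits with a given nonzero semisimple part is the one in the last column of Table 2.*

The proof rests on four observations.

- A graded stabilizer is the fixed group of an automorphism of order 3 of an ungraded one. Passing to it can only create 3-groups of components, and real cohomology does not see these.
- The remaining components contain signed permutation matrices, and a closed formula turns such a matrix into a real representative.
- The cohomology of the little Weyl group vanishes by a connectedness argument.
- Once the semisimple part is fixed, the problem splits into a direct product of problems of types $A_2$, $D_4$ and $E_6$.

We take two classifications over $\mathbb C$ as known: that of [VE], and the component groups of nilpotent centralizers in $E_6$ and $E_8$ [Al, Ca, So]. Our tables still have to be checked row by row. For most rows this means applying a signed permutation to a few basis trivectors and to a torus.

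The general plan follows [BGL1]. So do the removal of odd order subgroups and the twisting of canonical sets. Most of our complex representatives, and many of our permutations, were taken or adapted from the lists there, but we use none of its results over $\mathbb R$ or on stabilizers. The use of a finite order element together with a pseudo-Levi subalgebra goes back to Vinberg [Vi] and Sommers [So]. Related real classifications are in [DFG, GL, DGM].

Our real representatives differ from those of [BGL1], and we do not recompute the odd parts of the component groups recorded there. We find two corrections to the June 2021 version of that paper (Remark 7.3).

### 1.1. Notation and conventions

We write $ijk$ for $e_i\wedge e_j\wedge e_k$, and $\langle 13\rangle$ for the span of $e_1,e_3$. The symbol $(19)(34)[28]$ denotes the matrix that swaps $e_1\leftrightarrow e_9$ and $e_3\leftrightarrow e_4$, negates $e_2$ and $e_8$, and fixes the other basis vectors. We fix a primitive cube root of unity $\zeta$. Complex conjugation is denoted by a bar or by $\sigma_0$. An *odd quotient* of a group is a quotient by a finite subgroup of odd order.

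## 2. The tables

Let $\tau\in\mathrm{SL}(9,\mathbb R)$ satisfy $\tau^2=1$, with $(-1)$-eigenspace of dimension $2k$. Let $g_\tau$ act as $(-1)^k$ on the $(+1)$-eigenspace and as $(-1)^k i$ on the $(-1)$-eigenspace. Then $\det g_\tau=1$ and $g_\tau^{-1}\bar g_\tau=\tau$. Hence $g_\tau y$ is real whenever $\tau\bar y=y$.

Now let $\pi\in \mathrm{GL}(9,\mathbb R)$ be an involution fixing a real trivector $x$, with $(-1)$-eigenspace $V_-$ of dimension $m$. Write $x=x_0+x_2$, where $x_j$ has $j$ factors in $V_-$ and the others in the $(+1)$-eigenspace. Put
$$x^\pi=(-1)^{\lfloor m/2\rfloor}(x_0-x_2).$$
Direct substitution gives
$$x^\pi=g_\pi x\quad\text{if }\det\pi=1,\qquad x^\pi=g_{-\pi}(ix)\quad\text{if }\det\pi=-1.\tag{2.1}$$

### 2.1. The nilpotent orbits

We use the numbering of [VE, Table 6]. For the zero orbit, and for each orbit missing from Table 1, take any one real point, for example the canonical form of [VE]. For an orbit in Table 1 put $e=a+\pi a$. The representatives are $e$, $e^\pi$, and also $e^{c\pi}$ if $c$ is given.

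The second column gives the type of the support of $e$ in Bala–Carter notation. The fifth describes the identity component $Z^\circ$ of the stabilizer $Z$ of an $\mathfrak{sl}_2$-triple through $e$.

- In parts A and B, the derived group of $Z^\circ$ is the product of the special linear groups of the listed subspaces. The listed characters form a basis of the character group, where $t_j$ is the character on $\mathbb Ce_j$. The matrix $\pi$ permutes these data, except that it inverts $\chi$.
- In part C we name the real form of $Z^\circ$ defined by $g\mapsto\pi\bar g\pi^{-1}$.
- In part D we name the real form belonging to $e$, and $\omega=145+167+246-257-347-356$.

**Table 1.**

| No. | Support | $\pi$ | $a$ | $Z^\circ$ | $c$ |
|---|---|---|---|---|---|
| **A** | | | | | |
| 4 | $E_8(a_3)$ | (19)(34)(56)[28] | 127+145+234+378+568 | 1 | |
| 5 | $E_8(a_4)$ | [3579] | 126+137+235+279+369+459+468+578 | 1 | |
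| 7 | $E_8(a_5)$ | [2579] | 127+134+245+368+379+479+569+578 | 1 | |
| 8 | $E_8(b_4)$ | (29)(34)(56)[78] | 136+235+279+378+568 | 1 | |
| 9 | $E_8(b_5)$ | (19)(34)(56)[28] | 127+145+234+568+578 | 1 | |
| 17 | $E_8(b_6)$ | [4579] | 126+147+279+345+368+469+569+578 | 1 | |
| 19 | $E_7(a_3)$ | [2469] | 135+146+236+245+279+378+569 | $t_1$ | |
| 27 | $E_7(a_4)$ | (19)(24)(67)[5] | 127+136+245+568 | $t_3$ | |
| 29 | $E_6(a_1)$ | (23)(45)(67)(89) | 127+234+468 | $t_2,t_3$ | |
| 33 | $D_6(a_1)$ | (12)(34)(56)[78] | 127+136+379+568 | $t_1,t_2$ | |
| 35 | $E_6(a_3)+A_2$ | (12)(34)(56)[79] | 127+136+379+569+578 | 1 | |
| 36 | $E_7(a_5)$ | (12)(34)(56)[8] | 136+379+568+578 | $t_7$ | |
| 39 | $E_6(a_3)+A_1$ | (12)(34)(56)[9] | 136+379+569+578 | $t_7$ | |
| 40 | $D_6(a_2)$ | (12)(34)(67)(89) | 138+156+346 | $t_3,t_4$ | |
| 43 | $E_6(a_3)+A_1$ | (12)(34)(56)[7] | 127+136+378+579 | ⟨89⟩ | |
| 47 | $D_4+A_2$ | (19)(45)(67)[28] | 136+147+245+678 | $t_6,t_7$ | |
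| 48 | $E_6(a_3)$ | (12)(34)(56) | 136+378+579 | ⟨89⟩; $t_7$ | |
| 62 | $D_5(a_1)$ | (19)(45)(67)[8] | 146+234+678 | ⟨23⟩; $t_6,t_7$ | |
| 65 | $D_4(a_1)+A_2$ | (19)(35)(67)[48] | 137+246+345+678 | $t_3,t_5$ | |
| 70 | $D_4(a_1)+A_1$ | (19)(35)(67)[4] | 137+246+345 | $t_3,t_5,t_8$ | |
| 71 | $A_4$ | (12)(34)(67)(89) | 137+568 | ⟨13⟩,⟨24⟩; $t_6,t_7$ | |
| 75 | $D_4(a_1)+A_1$ | (19)(35)(67)[8] | 137+246+678 | ⟨13⟩,⟨24⟩,⟨59⟩ | |
| 78 | $D_4(a_1)$ | (19)(35)(67) | 137+246 | ⟨13⟩,⟨24⟩,⟨59⟩; $t_8$ | |
| 86 | $2A_2$ | (12)(46)(57)[39] | 147+346+579 | ⟨45⟩,⟨67⟩; $\det_{45},\det_{67}$ | |
| 94 | $A_2+A_1$ | (23)(45)(67)[1] | 167+247 | ⟨24⟩,⟨35⟩,⟨89⟩; $t_6,t_7$ | |
| 96 | $A_2$ | (23)(45)(67) | 247 | ⟨189⟩,⟨247⟩,⟨356⟩ | |
| **B** | | | | | |
| 15 | $D_7(a_1)$ | (29)(36)(45)[17] | 136+145+235+279+478 | $\chi=t_2$ | [2369] |
| 23 | $E_6(a_1)+A_1$ | (23)(45)(67)(89)[1] | 127+145+234+468 | $\chi=t_2$ | |
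| 24 | $D_5+A_2$ | (13)(49)(57)[68] | 127+136+145+469+578 | $\chi=t_3$ | [1357] |
| 26 | $D_7(a_2)$ | (12)(34)(56)(89)[7] | 127+136+378+568 | $\chi=t_1$ | |
| 64 | $A_4+A_1$ | (12)(34)(67)(89)[5] | 137+345+568 | $t_6,t_7,\ \chi=t_3/t_6$ | |
| **C** | | | | | |
| 57 | $D_4(a_1)+A_2$ | (16)(25)(79)[34] | 127+316+425+397+497 | PU(3) | [1256] |
| 60 | $A_4+2A_1$ | (14)(23)(57)(89)[6] | 137+146+326+568 | U(2) | [235789] |
| 67 | $A_3+A_2$ | (14)(23)(57)[69] | 137+146+326+579 | GU(2) | [2357] |
| **D** | | | | | |
| 31 | $E_8(a_7)$ | [245689] | 126+137+148+159+238−239+257+346 | 1 | [345789] |
| 56 | $D_5(a_1)+A_1$ | [2367] | $\omega$+489 | $\mathrm{SO}(3)\times\mathrm{SL}_2$ | |
| 61 | $A_3+A_2+A_1$ | [2356] | 147+156+258+264+345−367−368 | $\mathrm{SO}(3)\times\mathrm{GL}_1$ | |
| 90 | $A_2+3A_1$ | [2367] | $\omega$+123 | $G_2^{\rm c}\times\mathrm{SL}_2$ | |
| 93 | $A_2+2A_1$ | [2367] | $\omega$ | $\mathrm{SL}_2\cdot\mathrm{GSO}(4)$ | |

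### 2.2. The semisimple and mixed orbits

Let $\mathfrak c$ be the complex span of
$$p_1=123+456+789,\quad p_2=147+258+369,\quad p_3=159+267+348,\quad p_4=168+249+357.$$
Write $\xi_1,\dots,\xi_4$ for the coordinates on $\mathfrak c$. The *mirrors* are the hyperplanes $\xi_j=0$ and those obtained from
$$\xi_2+\xi_3+\xi_4=0,\quad \xi_1+\xi_3-\xi_4=0,\quad \xi_1-\xi_2+\xi_4=0,\quad \xi_1+\xi_2-\xi_3=0\tag{2.2}$$
by multiplying coordinates by powers of $\zeta$. The canonical sets $F_1,\dots,F_6$ of [VE] are the open subsets of
$$\mathfrak c,\quad\langle p_1,p_2,p_3\rangle,\quad\langle p_1,p_2\rangle,\quad\langle p_1,p_3-p_4\rangle,\quad\langle p_3-p_4\rangle,\quad\langle p_1\rangle$$
obtained by removing every mirror that does not contain the subspace.

Put $\iota=(23)(47)(59)(68)$, $\kappa=-(47)(58)(69)$ and $\nu=-(27)(34)(59)$. Define the following sets of trivectors.

- $S_1=\{0,\,123,\,123+456\}$ and $U_1=\{0,\,\pm i\,123,\,456-789\}$.
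- $S_3=\{0,\,159,\,159+267\}$ and $U_3=\{0,\,\pm i\,159,\,267-348\}$.
- $S_4=\{0,\,168,\,168+249\}$ and $U_4=\{0,\,\pm i\,168,\,249-357\}$.
- $K$ consists of $0$, $\ 147$, $\ 148+157+247$, $\ 147+258$, $\ 147-158-248-257$, $\ 149+167+258+347$, and $149+158+167+248+257+347$.

The representatives are the trivectors $g_\tau(q+y)$ given by Table 2. Here $q\in F_k$, the $\lambda_j$ are real and $w$ is complex. The choice $y=0$ gives the semisimple orbits.

**Table 2.**

| $k$ | $\tau$ | $q$ | Equivalence of parameters | $y$ | Number |
|---|---|---|---|---|---|
| 1 | 1 | $\sum\lambda_jp_j$ | $\mathrm{GL}(2,\mathbb F_3)$, see Lemma 6.1 | 0 | 1 |
| 2 | 1 | $\lambda_1p_1+\lambda_2p_2-\lambda_3p_3$ | permutations and $-1$ | $S_4$ | 3 |
| 2 | $\iota$ | $i(\lambda_1p_1+\lambda_2p_2-\lambda_3p_3)$ | permutations and $-1$ | $U_4$ | 4 |
| 3 | 1 | $\lambda_1p_1+\lambda_2p_2$ | signed permutations | $S_3+S_4$ | 9 |
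| 3 | $\iota$ | $i(\lambda_1p_1+\lambda_2p_2)$ | signed permutations | $U_3+U_4$ | 16 |
| 3 | $\kappa$ | $i\lambda_1p_1+\lambda_2p_2$ | sign changes | $(1+\kappa)S_3$ | 3 |
| 3 | $\nu$ | $wp_1+\bar wp_2$ | $w\mapsto-\zeta w$, $w\mapsto\bar w$ | $S_3+U_4$ | 12 |
| 4 | 1 | $\lambda_1p_1+\lambda_2(p_3-p_4)$ | $\pm1$ | $K$ | 7 |
| 5 | 1 | $\lambda(p_3-p_4)$ | $\pm1$ | $S_1+K$ | 21 |
| 5 | $\kappa$ | $i\lambda(p_3-p_4)$ | $\pm1$ | $U_1+K$ | 28 |
| 6 | 1 | $\lambda p_1$ | $\pm1$ | Table 3 | 28 |
| 6 | $\kappa$ | $i\lambda p_1$ | $\pm1$ | Table 3 | 39 |

For $k=6$ the representatives are read from Table 3, which follows the numbering of [VE]. Put $\pi=(47)(58)(69)\gamma$, $e=a+\pi a$, and $x=\lambda p_1+e$ with $\lambda>0$.

- For $q=\lambda p_1$ take $x$. In rows 3, 9 and 20 take also $x^\rho$, where $\rho$ is respectively $[125689]$, $(12)(46)(79)[358]$ and $(12)(45)(78)[369]$.
- For $q=i\lambda p_1$ take $x^\pi$, and $x^{c\pi}$ for every listed $c$.

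The column $Z^\circ$ is read as in parts A–C of Table 1.

**Table 3.**

| No. | Support | $\gamma$ | $a$ | $Z^\circ$ | $c$ |
|---|---|---|---|---|---|
| 1 | $E_6$ | [23] | 159+249+258+347 | 1 | |
| 2 | $E_6(a_1)$ | (23)[1] | 148+258+267 | 1 | |
| 3 | $E_6(a_3)$ | [23] | 149+248+347+358 | 1 | $\rho$ |
| 4 | $D_5$ | [13] | 158+169+248+347 | $\chi=t_4$ | [4578] |
| 5 | $D_5(a_1)$ | (23)[1] | 147+249+258 | $\chi=t_4$ | [4679] |
| 6 | $A_5$ | [23] | 159+248+347 | $t_1$ | |
| 7 | $A_4+A_1$ | (23)[1] | 149+158+248 | $\chi=t_4$ | [234679] |
| 8 | $D_4$ | [23] | 149+258+347 | $t_4,t_7$ | |
| 9 | $D_4(a_1)$ | [12] | 147−158−258+269 | $\mathrm U(1)^2$ | [4578], $\rho$ |
| 10 | $3A_2$ | [13] | 149+158+248+347 | 1 | |
| 11 | $A_4$ | (23)[1] | 149+248 | $t_4,t_7$ | |
| 12 | $A_3+A_1$ | [23] | 149+247+258 | $t_1,\ \chi=t_4/t_1$ | [4679] |
| 13 | $2A_2+A_1$ | [13] | 149+158+248 | $t_2$ | |
| 14 | $2A_2+A_1$ | [13] | 148+249+347 | ⟨12⟩ | |
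| 15 | $A_3$ | [12] | 158+169+247 | GU(2) | [4679] |
| 16 | $A_2+2A_1$ | [12] | 149+158+247 | $t_4,t_7$ | |
| 17 | $2A_2$ | 1 | 148+249 | ⟨12⟩; $t_3$ | |
| 18 | $A_2+2A_1$ | [12] | 147−158+248+348 | U(2) | [4578], [235689] |
| 19 | $A_2+A_1$ | (23)[1] | 147+248 | $t_4,t_7,\ \chi=t_4t_5t_7$ | [235689] |
| 20 | $A_2$ | [12] | 147+258 | $t_4,t_5,t_7,t_8$ | $\rho$ |
| 21 | $3A_1$ | [23] | 148+247 | $t_1,t_4,t_7$ | |
| 22 | $3A_1$ | [12] | 147+158+169 | $\mathrm{SL}_2\times\mathrm{SU}(3)$ | [4578] |
| 23 | $2A_1$ | [12] | 147+158 | $\mathrm{SL}_2\cdot\mathrm{GU}(2)$ | [5689] |
| 24 | $A_1$ | [12] | 147 | ⟨23⟩,⟨56⟩,⟨89⟩; $t_4,t_7$ | |
| 25 | 0 | 1 | 0 | ⟨123⟩,⟨456⟩,⟨789⟩ | |

## 3. Real Galois cohomology

Let $\sigma$ be an involutive automorphism of a group $H$. We regard $\mathrm H^1H$ as the set of $H$-conjugacy classes of involutions in the coset $H\sigma$ of $H\rtimes\langle\sigma\rangle$. Let $N$ be a normal $\sigma$-stable subgroup. The fibre of $\mathrm H^1H\to\mathrm H^1(H/N)$ through an involution $\sigma'$ is the quotient of $\mathrm H^1N$, formed with respect to $\sigma'$, by an action of $(H/N)^{\sigma'}$ [Se, I.5.5].

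**Lemma 3.1.** *If $N$ is finite of odd order, then $\mathrm H^1H\to\mathrm H^1(H/N)$ is bijective. In particular, a group of odd order has one class. A group of order $2\cdot3^k$ has two, separated by its quotient of order 2.*

*Proof.* An involution in $(H/N)\sigma$ generates a group whose preimage has order $2|N|$. By Sylow's theorem this preimage contains involutions, and they are all conjugate under $N$. $\square$

**Lemma 3.2.** *Let $H$ be a connected real reductive group.*

1. *Suppose that the derived group is an odd quotient of a product of groups $\mathrm{SL}_n(\mathbb R)$, $\mathrm{Sp}_{2n}(\mathbb R)$, $\mathrm{SL}_n(\mathbb C)$, and that conjugation permutes a basis of the character group of $H$. Then $\mathrm H^1H=1$.*
2. *Suppose that $H$ is a torus, and that conjugation permutes a basis of characters except for one element $\chi$, which it inverts. Then there are two classes, distinguished by the sign of $\chi$ on a cocycle.*
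3. *The group $\mathrm U(2)$ has three classes, those of $1$, $\mathrm{diag}(1,-1)$ and $-1$. Each of $\mathrm{GU}(2)$, $\mathrm{SU}(3)$, $\mathrm{PU}(3)$, $\mathrm{SO}(3)$, $\mathrm{GSO}(4)$ and the compact group $G_2^{\rm c}$ has two classes. Their twisted derived groups are respectively compact and noncompact.*

*Proof.* In (1) the maximal torus quotient of $H$ is a product of copies of $\mathbb R^\times$ and $\mathbb C^\times$. So (1) follows from Hilbert's Theorem 90, the uniqueness of symplectic forms, and Lemma 3.1. In (2), $\chi$ maps $H$ onto $\mathrm U(1)$ with kernel as in (1), and $-1$ lifts to a cocycle. Part (3) is the classification of Hermitian and quadratic forms by signature, up to scalars for the similitude groups, together with that of real octonion algebras. $\square$

**Lemma 3.3.** *Let $W\subset\mathrm{GL}(n,\mathbb C)$ be a finite reflection group normalized by $\sigma_0$, all of whose reflections have odd order. Then $\mathrm H^1W=1$.*

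*Proof.* Choose real basic invariants $f=(f_1,\dots,f_n):\mathbb C^n\to\mathbb C^n$. This map is proper. So each class of involutions $\sigma\in W\sigma_0$ gives a closed subset $X_\sigma=f((\mathbb C^n)^\sigma)$ of $\mathbb R^n$.

Let $Y\subset\mathbb R^n$ be the complement of the image of the points lying on two or more mirrors. We have removed a real algebraic set of codimension at least 2, so $Y$ is connected.

Let $f(v)\in Y$. By Steinberg's fixed point theorem [LT], $W_v$ is trivial or the pointwise stabilizer of one mirror, so it has odd order. Since $\bar v\in Wv$, the stabilizer of $v$ in $W\langle\sigma_0\rangle$ has order $2|W_v|$. Its involutions form one class by Sylow's theorem. Thus $f(v)$ lies in exactly one $X_\sigma$.

The finitely many closed sets $X_\sigma\cap Y$ therefore partition $Y$. None is empty, because $(\mathbb C^n)^\sigma$ is Zariski dense. Hence there is only one. $\square$

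## 4. Centralizers in the graded Lie algebra

Let $G$ be the complex group of type $E_8$. Its Lie algebra is graded as
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1=\textstyle\bigwedge^3(\mathbb C^9)^*\oplus\mathfrak{sl}_9\oplus\bigwedge^3\mathbb C^9,$$
with real structure constants. Let $\theta\in G$ act on $\mathfrak g_j$ by $\zeta^j$. Then $G^\theta=\mathrm{SL}_9/\mu_3$.

Every $x\in\mathfrak g_1$ has a Jordan decomposition $x=p+e$ in $\mathfrak g_1$. If $e\ne0$, it lies in an $\mathfrak{sl}_2$-triple $(h,e,f)$ commuting with $p$, with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-1}$. The triple is unique up to the stabilizer of $x$. This holds over $\mathbb C$ and over $\mathbb R$ ([Vi, Theorem 1], [Le, Theorem 2.1]).

Let $Z\subset\mathrm{SL}(9,\mathbb C)$ be the stabilizer of $(p,h,e,f)$. A *real structure* is an involution in $\mathrm{SL}(9,\mathbb C)\sigma_0$. All real structures are conjugate, by Hilbert's Theorem 90. Hence:

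> The real orbits in the complex orbit of $x$ correspond to the $Z$-conjugacy classes of real structures fixing $(p,h,e,f)$. The structure $g^{-1}\sigma_0g$ corresponds to the orbit of $gx$.

If one such structure exists, these classes form the set $\mathrm H^1Z$.

### 4.1. Component groups

**Lemma 4.1.** *If $H$ is connected reductive and $\theta$ is an automorphism with $\theta^3=1$, then $\pi_0(H^\theta)$ is a 3-group.*

*Proof.* Lift $\theta$ to the cover $\tilde H=H_{\rm sc}\times T$, where $T$ is the connected centre of $H$, and let $F$ be the kernel of the covering. The cokernel of $\tilde H^\theta\to H^\theta$ embeds in $\mathrm H^1(\mathbb Z/3,F)$, which is killed by 3. The group $H_{\rm sc}^\theta$ is connected [St, Theorem 8.1]. For $t\in T^\theta$, the element $t^3=t\,\theta(t)\,\theta^2(t)$ lies in the connected image of the norm map. So 3 also kills $\pi_0(T^\theta)$. $\square$

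Let $e\in\mathfrak g_1$ be nilpotent, and let $\phi:\mathrm{SL}_2\to G$ come from its triple. Let $C$ be the centralizer of $\phi$ in $G$, and put $A=C/C^\circ$. The element
$$s=\theta\,\phi(\mathrm{diag}(\zeta,\zeta^{-1}))$$
lies in $C$, satisfies $s^3=1$, and has $Z_C(s)=Z/\mu_3$. Vinberg's *support* of $e$ is the derived algebra of the common centralizer in $\mathfrak g$ of $s$ and a maximal torus of $Z$.

**Proposition 4.2.** *The kernel of $\pi_0(Z)\to A$ is a 3-group, and its image centralizes the image of $s$. If the support is not the derived algebra of a Levi subalgebra, then $s$ has order 3 in $A$.*

*Proof.* For the first statement apply Lemma 4.1 to $C^\circ$. If $s\in C^\circ$, then $s$ lies in a maximal torus of $Z_C(s)$, and the support comes from the centralizer of that torus alone. $\square$

The same argument applies to an inner $\mathbb Z/3$-grading of the adjoint group of type $E_6$. We use the following facts ([Al], [Ca, §13.1], [So]).

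- In $E_8$, the group $A$ is $\mathfrak S_5$ for $E_8(a_7)$. It is $\mathfrak S_3$ for $D_4(a_1)$, $D_4(a_1)+A_1$, $E_7(a_5)$, $E_8(b_6)$, $E_8(a_6)$ and $E_8(b_5)$. It has order 2 for the other 25 Bala–Carter labels in parts A–C of Table 1, and is trivial otherwise.
- In adjoint $E_6$, it is $\mathfrak S_3$ for $D_4(a_1)$, has order 2 for $A_2$ and $E_6(a_3)$, and is trivial otherwise.
- A support of Levi type gives the Bala–Carter label of $e$. The other supports are $E_6(a_3)+A_2$, which gives $E_8(a_7)$, and the six types $E_6+A_2$, $A_8$, $E_6(a_1)+A_2$, $A_5+A_2$, $3A_2+A_1$, $3A_2$, for which $A=\mathfrak S_3$.

### 4.2. Centralizers of semisimple elements

The space $\mathfrak c$ is a Cartan subspace. Its centralizer is a Cartan subalgebra $\mathfrak t$ with $\mathfrak t\cap\mathfrak g_0=0$ [VE]. For $q\in\mathfrak c$ let $L=Z_G(q)$, a Levi subgroup, and let $Z_q$ be the stabilizer of $q$ in $\mathrm{SL}_9$.

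**Proposition 4.3.** *The map $Z_q\to(L_{\rm ad})^\theta$ is surjective, and its kernel is a finite 3-group.*

*Proof.* We have $Z_q/\mu_3=L^\theta$. Since $G$ is adjoint, the centre $T$ of $L$ is a torus. Its Lie algebra lies in $\mathfrak t$, so $1+\theta+\theta^2=0$ on $T$. Hence $1-\theta$ is surjective on $T$, with kernel killed by 3. If $g\in L$ is $\theta$-fixed modulo $T$, we can therefore correct it by an element of $T$ to a $\theta$-fixed element. $\square$

By [VE], for $q\in F_1,\dots,F_6$ the group $L_{\rm ad}$ has type $0$, $A_2$, $2A_2$, $D_4$, $A_2+D_4$, $E_6$. Its simple factors are $\theta$-stable, so $(L_{\rm ad})^\theta$ is the direct product of their fixed groups. The degree one parts of the factors, and the groups acting on them, are as follows.

- **Type $A_2$.** The space is spanned by the three terms of $p_j$, with $j=4$ for $F_2$, $j=3,4$ for $F_3$, and $j=1$ for $F_5$. The group multiplies these terms by scalars with product 1 and permutes them cyclically.
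- **Type $E_6$.** The space is $\langle123\rangle\otimes\langle456\rangle\otimes\langle789\rangle$. The identity component is an odd quotient of $\mathrm{SL}_3^3$.
- **Type $D_4$.** The space consists of the symmetric tensors in the previous one, that is, of ternary cubics. The identity component is the image of the diagonal $\mathrm{SL}_3$.

## 5. The nilpotent orbits

Take $h$ diagonal. Then $3h$ is an integral cocharacter, and $z=(-1)^{3h}$ is a central element of $Z$.

**Proposition 5.1.** *A nonzero nilpotent orbit that is not in Table 1 contains exactly one real orbit.*

*Proof.* We check that $\pi_0(Z)$ has odd order and that Lemma 3.2(1) applies to $Z^\circ$. The supports, the elements $h$ and the Lie types of the groups $Z$ are read from [VE, Table 6].

*Step 1: a split point.* Conjugate so that a maximal torus $S$ of $Z$ is diagonal. The orbit meets $\{y\in\mathfrak g_1^S:[h,y]=2y\}$ in a dense open subset of elements with characteristic $h$. So we may take $e$ real, and then $Z^\circ$ is split.

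*Step 2: the components.* For 51 of the 62 orbits we have $A=1$. For Nos. 10, 14, 18, 38, 72, 81 the support is not of Levi type and $A=\mathfrak S_3$. In all these cases $\pi_0(Z)$ has odd order by Proposition 4.2.

The five remaining orbits have $|A|=2$, and $C^\circ$ has a one-dimensional central torus $T_1$ [Ca, §13.1]. This torus is fixed by $\theta$, so it is central in the image of $Z^\circ$.

The other component of $C$ inverts $T_1$. Indeed, $-1\in W(E_8)$ induces a Chevalley involution on the centralizer of a maximal torus of $C$, and such an involution preserves nilpotent orbits. So some element of $C$ inverts that torus.

If $Z$ met the other component, every character of $Z$ would therefore be trivial on the torus of $Z$ lying over $T_1$. But in the following list each indicated vector spans an eigenspace of $h$. The resulting characters of $Z$ have finite common kernel on the centre of $Z^\circ$.

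| No. | Support | $e$ | Vectors |
|---|---|---|---|
| 22 | $E_6(a_1)+A_1$ | 127+136+235+379+469+478+578 | $e_1$ |
| 32 | $D_5+A_2$ | 127+146+236+245+379+478+568 | $e_5$ |
| 58 | $A_4+2A_1$ | 137+246+345+479+569+578 | $e_6,e_7$ |
| 66 | $A_4+A_1$ | 137+246+479+569+578 | $e_6,e_7$ |
| 73 | $A_3+A_2$ | 137+256+346+479+578 | $e_2,e_7$ |

Hence $\pi_0(Z)$ has odd order here too.

*Step 3: the derived group.* It is nontrivial for 36 orbits, and its simple factors have type $A$ or $C$. We must show that its fundamental group has odd order. Factors of type $A_2$ cause no difficulty, which settles Nos. 79, 81, 97.

For Nos. 20, 25, 30, 49, 53, 63, 68, 72, 73, 80, all eigenspaces of $h$ have dimension at most 2. So the derived group is a product of copies of $\mathrm{SL}_2$.

For Nos. 42, 54, 83, 89, 98, the group $Z^\circ$ is semisimple of type $A_1$, $A_1$, $C_2$, $A_1+A_2$, $C_4$. Here $z\neq1$, so $Z^\circ$ has a central involution, and this suffices.

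For the last 18 orbits we list, for each simple factor not of type $A_2$, a subspace on which it acts as $\mathrm{SL}$ or $\mathrm{Sp}$ in the natural representation. The other factors act trivially on that subspace.

| No. | $e$ | Subspaces |
|---|---|---|
| 50; 45 | 127+146+245+379+568; add 478 | ⟨12⟩, ⟨39⟩ |
| 59 | 147+156+237+246+368+579 | ⟨67⟩ |
| 66 | as above | ⟨13⟩ |
| 74 | 156+237+246+345+479 | ⟨23⟩ |
| 76 | 147+156+237+246+345+679 | ⟨67⟩ |
| 82; 77 | 137+246+356+579; add 678 | ⟨24⟩, ⟨35⟩ |
| 84 | 147+237+256+346+579 | ⟨45⟩ |
| 85 | 147+256+346+579+678 | ⟨45⟩, ⟨67⟩ |
| 91; 87 | 127+379+456; add 678 | ⟨1239⟩; also ⟨45⟩ |
| 88 | 157+247+256+346+679 | ⟨67⟩ |
| 92 | 157+247+356+679 | ⟨24⟩, ⟨56⟩ |
| 99 | 167+257+347 | ⟨123456⟩, ⟨89⟩ |
| 95 | 167+257+347+456 | ⟨89⟩ |
| 100 | 367+457 | ⟨3456⟩, ⟨1289⟩ |
| 101 | 567 | ⟨123489⟩ |

These actions are visible from $e$, which is a sum of volume forms and pairings. In Nos. 59, 76, 88 it also contains a multiplication tensor $U\otimes S^kU\to S^{k+1}U$ with $U=\langle67\rangle$. In No. 85 it contains the identity of $\langle45\rangle\otimes\langle67\rangle$.

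Thus $\mathrm H^1Z^\circ=1$, and $\mathrm H^1Z=1$ by Lemma 3.1. $\square$

**Checking the rows of Tables 1 and 3.** The element $h$ is the traceless diagonal matrix with $h_i+h_j+h_k=2$ on the triples of $e$ that is orthogonal to all traceless diagonal matrices annihilating $e$ (and $p_1$, in Table 3). In particular it commutes with $\pi$ and $c$. Outside part D of Table 1 and row 18 of Table 3, the triples are linearly independent weights, so their coefficients do not affect the complex orbit. In those rows the equations $t_it_jt_k=1$ cut out a maximal torus of $Z$. Together with the Lie type from [VE], this gives the column $Z^\circ$.

That $e$ lies in the complex orbit named is the linear condition that $\mathfrak z_{\mathfrak g_0}(h)\cdot e$ fill the 2-eigenspace of $h$ in $\mathfrak g_1$. (For Table 3, work inside the $E_6$ factor.) It can also be seen from the diagram of the triples: as roots, two triples with 0, 1 or 2 common indices have inner product $-1$, $0$ or $1$.

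In Table 1 the sets of triples are those of complex representatives printed in [BGL1], with the following exceptions.

- In Nos. 23, 29, 62 we made a linear substitution in $e_4,e_5$.
- In No. 40 the triples form the diagram $D_6(a_2)$.
- In No. 31 they form $D_6(a_2)+2A_1$, which gives $E_8(a_7)$.
- Nos. 56, 61, 90, 93 are described below.

**Proposition 5.2.** *Table 1 gives exactly one representative of each real orbit in the complex orbits it lists.*

*Proof.* Put $n=\pi$ if $\det\pi=1$, and $n=-\pi\,i^{3h}$ otherwise. Then $n\in Z$, and $\sigma=n\sigma_0$ is a real structure acting on $Z$ by $g\mapsto\pi\bar g\pi^{-1}$.

This structure corresponds to $e^\pi$. For $\det\pi=1$ this is (2.1). For $\det\pi=-1$, choose $\eta$ with $\eta^2=-i$ and put $u=\eta^{3h}$. Then $ue=ie$ and $u^{-1}(-\pi\sigma_0)u=\sigma$, so (2.1) applies again. Likewise $c\sigma$ corresponds to $e^{c\pi}$. When $\det\pi=-1$ we have $n^2=z$, and hence
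$$n\sigma n^{-1}=z\sigma.\tag{5.1}$$

In parts A–C we have $n\notin Z^\circ$. If $\pi$ moves the listed characters or simple factors, or if the row is in part C, then $n$ induces an outer automorphism of $Z^\circ$. In the other rows $n$ centralizes the diagonal maximal torus of $Z^\circ$ and does not lie in it.

By Proposition 4.2, $\pi_0(Z)$ thus has order $2\cdot3^k$. (For No. 35, the centralizer of a 3-cycle in $\mathfrak S_5$ has order 6.) So $\mathrm H^1\pi_0(Z)$ consists of the classes of $\sigma_0$ and $\sigma$. The fibre through $\sigma_0$ is a point, by Lemma 3.2(1). It remains to find the fibre through $\sigma$.

*Part A.* The fibre is a point, again by Lemma 3.2(1).

*Part B.* By Lemma 3.2(2), $\mathrm H^1Z^\circ$ has two elements. A 3-group acts trivially on them, so only the action (5.1) of $n$ matters. In Nos. 15 and 24 we have $z=1$, and $\sigma$, $c\sigma$ remain distinct. In Nos. 23, 26, 64 the element $z$ is $[236789]$, $[1256]$, $[126789]$. In each case $\chi(z)=-1$, and the two classes merge.

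*Part C.* In No. 57, identify $(e_1,\dots,e_7,e_9)$ with
$$\bigl(E_{12},\ E_{23},\ \tfrac12(E_{11}-E_{22}),\ \tfrac12(E_{22}-E_{33}),\ -E_{32},\ -E_{21},\ -E_{31},\ E_{13}\bigr).$$
Then $e$ is the structure trivector of $\mathfrak{sl}_3$, the group $Z^\circ$ is $\mathrm{PGL}_3$, and $\pi$ is the map $X\mapsto-X^{t}$.

In Nos. 60 and 67, the bivector $14+32$ pairs $\langle13\rangle$ with $\langle42\rangle=\pi\langle13\rangle$. The group $Z^\circ$ consists of the pairs of linear maps that preserve this pairing, exactly in No. 60 and up to a scalar in No. 67.

This gives the three groups in the table, and in each $c$ defines the indefinite form. In No. 60 we have $z=[1234]$, which is $-1\in\mathrm U(2)$, so (5.1) merges the two definite classes. By Lemma 3.2(3) the fibre consists of $\sigma$ and $c\sigma$. They are distinct because their real Lie algebras differ.

*Part D, Nos. 56, 61, 90, 93.* Here $A=1$, so $\mathrm H^1Z$ is a quotient of $\mathrm H^1Z^\circ$. The trivector $\omega$ pairs $\langle123\rangle$ with the self-dual bivectors of Euclidean $\langle4567\rangle$. So in No. 93 the group $Z^\circ$ is an extension of $\mathrm{GSO}(4)$ by $\mathrm{SL}\langle89\rangle$. Adding $489$ or $123$ gives the groups of Nos. 56 and 90.

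In No. 61, $e$ is the $\mathrm{SO}(3)$-invariant element of $\mathbb R^3\otimes\bigwedge^2S^2_0\mathbb R^3$, where $e_4,\dots,e_8$ are $yz,\,zx,\,xy,\,y^2-z^2,\,z^2-x^2$.

Every twist of the factors $\mathrm{SL}_2$ and $\mathrm{GL}_1$ that occurs is split. So Lemma 3.2(3) allows at most two classes. The compact factor becomes noncompact when twisted by $\pi$, so both occur.

*Part D, No. 31.* Here $C=\mathfrak S_5$. The real matrices $\pi$ and $(23)(45)(67)(89)$ fix $e$ and generate a dihedral group of order 8. In it $\pi$ is conjugate to $c$, and the centre is $\{1,c\pi\}$. Hence $s=1$ and $Z/\mu_3=\mathfrak S_5$.

Conjugation acts on $\mathfrak S_5$ as an inner automorphism, by an element $w$ that centralizes this Sylow subgroup. So $w\in\{1,c\pi\}$. The map $g\sigma_0\mapsto gw$ identifies $\mathrm H^1Z$ with the three classes of elements of order at most 2. The matrices $1,\pi,c\pi$ have different eigenvalues, and multiplication by $w$ permutes their classes. They therefore represent $\mathrm H^1Z$. $\square$

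## 6. The semisimple orbits

We recall the complex classification [VE]; for the groups $\Gamma_k$ see also [MT]. Every semisimple orbit meets $\mathfrak c$ in one orbit of the little Weyl group $W$. This group is generated by the unitary reflections of order 3 in the 40 mirrors, and it has no other reflections.

Every nonzero semisimple orbit meets exactly one $F_k$. It does so in one orbit of the group $\Gamma_k=N_W(F_k)/Z_W(F_k)$, which acts freely on $F_k$. In Shephard–Todd notation the groups $\Gamma_1,\dots,\Gamma_6$ are
$$G_{32},\qquad G_{25}\times\{\pm1\},\qquad\mu_6\wr\mathfrak S_2,\qquad G_5,\qquad\mu_6,\qquad\mu_6.$$
All reflections in $G_{32}$, $G_{25}$ and $G_5$ have order 3.

Identify the index $1+a+3b$ with $(a,b)\in\mathbb F_3^2$. For $v\neq0$ let $p_v$ be the sum of $e_u\wedge e_{u+v}\wedge e_{u+2v}$ over the three lines with direction $v$. Then $p_{-v}=-p_v$, and $p_1,\dots,p_4$ correspond to $v=(1,0),(0,1),(1,1),(2,1)$.

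**Lemma 6.1.** *The group $W(\mathbb R)$ of real elements of $W$ is $\mathrm{GL}(2,\mathbb F_3)$, acting by $g\cdot p_v=\det(g)\,p_{gv}$.*

*Proof.* The permutation matrix of $g$, multiplied by $\det g=\pm1$, lies in $\mathrm{SL}(9,\mathbb R)$ and acts as stated. The action is faithful, so $|W(\mathbb R)|\ge48$.

Conversely, $W$ is unitary and defined over $\mathbb Q(\zeta)$, so its real elements are rational orthogonal matrices. The only mirrors with a rational unit normal are the $\xi_j=0$. Hence $W(\mathbb R)$ consists of signed permutations. A diagonal one preserves each hyperplane (2.2), so it is $\pm1$. Thus $|W(\mathbb R)|\le2\cdot24$. $\square$

**Proposition 6.2.** *Table 2 with $y=0$ classifies the nonzero real semisimple orbits. Each complex semisimple orbit contains at most one real orbit, and the real orbits are parametrized by $\mathbb R^4/W(\mathbb R)$.*

*Proof.* Suppose that the orbit of $q\in F_k$ is stable under conjugation. Since $\Gamma_k$ acts freely, $q$ is fixed by a unique element of $\Gamma_k\sigma_0$, and this element is an involution. Such orbits are therefore classified by a class $\sigma\in\mathrm H^1\Gamma_k$ together with a point of $F_k^\sigma$ modulo the centralizer of $\sigma$.

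By Lemmas 3.1 and 3.3, the sets $\mathrm H^1\Gamma_k$ have $1,2,4,1,2,2$ elements. For $k=3$ we have divided by $\mu_3^2$, leaving the dihedral group of order 8. The matrices $\iota,\kappa,\nu$ send $(\xi_1,\xi_2,\xi_3,\xi_4)$ to
$$-(\xi_1,\xi_2,\xi_3,\xi_4),\qquad(-\xi_1,\xi_2,\xi_4,\xi_3),\qquad(\xi_2,\xi_1,\xi_3,-\xi_4).$$
So the structures $\tau\sigma_0$ of Table 2 represent all the classes, and $g_\tau q$ is a real point of the orbit of $q$.

On a factor of type $A_2$, the structure $\tau\sigma_0$ either fixes the three coordinate lines, or swaps two of them, or swaps the factor with a second one. It fixes the real ternary cubics. On the factor $E_6$, $\kappa$ swaps two copies of $\mathrm{SL}_3$. Thus the identity component of $(L_{\rm ad})^\theta$ satisfies Lemma 3.2(1), and its component group is a 3-group by Lemma 4.1. Proposition 4.3 now gives $\mathrm H^1Z_q=1$. So the real points of the orbit form a single real orbit.

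By Lemma 3.3, $\tau\sigma_0$ is $W$-conjugate to $\sigma_0$, so the orbit contains a real point $p\in\mathfrak c$. Suppose that $wp$ is also real, with $w\in W$. Then $\sigma_0$ and $w^{-1}\sigma_0w$ lie in $W_p\sigma_0$. They are $W_p$-conjugate, by Lemma 3.3 applied to the reflection group $W_p$. So $w$ can be chosen real, which proves the last assertion.

It remains to identify the equivalences in Table 2. For $k=1$ this is Lemma 6.1. For $k=3,5,6$ the centralizers are read off from $\mu_6\wr\mathfrak S_2$ and $\mu_6$.

For $k=2$, the stabilizer of the mirror $\xi_4=0$ in $W(\mathbb R)$ has order 12. It acts faithfully by signed permutations preserving the plane $\lambda_1+\lambda_2+\lambda_3=0$, so it is the stated group. The same group serves for $\iota$, which acts as $-1$.

For $k=4$, an element of $W(\mathbb R)$ preserving $F_4$ can only change the signs of $\lambda_1$ and $\lambda_2$. It must permute the deleted real lines $\lambda_1=\lambda_2$ and $\lambda_1=-2\lambda_2$, so it acts as $\pm1$. $\square$

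## 7. The orbits of mixed type

Fix $q$ and $\tau$ as in Table 2, and use the real structure $\tau\sigma_0$. By Proposition 4.3 and Lemma 3.1, the real points of $Z_q$ map onto those of $(L_{\rm ad})^\theta$. So the set of real orbits with semisimple part $g_\tau q$ is the product, over the real simple factors of $L_{\rm ad}$, of their sets of real nilpotent orbits in degree one.

**Proposition 7.1.** *For $k\le5$ the nilpotent parts are those in Table 2.*

*Proof.* In a factor of type $A_2$, a point $(a,b,c)$ is nilpotent exactly when $abc=0$. There are three real forms to consider.

- In the split form the orbits are those of $0$, $(1,0,0)$ and $(1,1,0)$. These give the sets $S_j$.
- If two lines are swapped, the real points are $(r,w,\bar w)$ with $r\in\mathbb R$, in suitable coordinates. The real group is $\mathbb C^\times$, acting by $(|t|^{-2},t,\bar t)$. The orbits are those of $0$, $(\pm1,0,0)$ and $(0,1,1)$. These give the sets $U_j$.
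- If two factors are swapped, we obtain the three complex orbits of one factor. These give $(1+\kappa)S_3$.

In type $D_4$ we classify real nilpotent ternary cubics under $\mathrm{SL}(3,\mathbb R)$. Such a cubic is a binary cubic, a cuspidal cubic, or a conic with a tangent line. Binary cubics have five orbits under $\mathrm{GL}(2,\mathbb R)$, those of $0$, $x^3$, $x^2y$, $x^3+y^3$ and $x^3-3xy^2$.

The cusp, the flex and the point of tangency are real. So the other two kinds can be written over $\mathbb R$ as $ax^2z+by^3$ and $ax^2z+bxy^2$. The diagonal torus rescales $a$ and $b$ arbitrarily. This gives the set $K$. $\square$

**Proposition 7.2.** *For $k=6$ the representatives are those given by Table 3.*

*Proof.* The rows represent the complex nilpotent orbits of [VE] for $F_6$. Rows with the same support are distinguished by $Z^\circ$.

Each $\pi$ fixes $x=\lambda p_1+e$ and has determinant $-1$. So $\sigma_0$ fixes $x$, and $\sigma=-\pi\sigma_0$ fixes $ix$, which is conjugate to $i\lambda p_1+e$. In particular all these complex orbits have real points. By (2.1) we must show that the listed $\rho$ and $c$ give the nontrivial classes of $\mathrm H^1Z$, with respect to $\sigma_0$ and $\sigma$ respectively.

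The groups named in rows 15, 18, 22 and 23 arise from the pairings $58+69$, $47+58$, $47+58+69$ and $47+58$. Their two sides are swapped by $\pi$, and each defines a definite Hermitian form. The pairing is preserved up to a scalar in rows 15 and 23, and exactly in rows 18 and 22. In row 18, $e$ identifies the dual of $\langle123\rangle$ with the traceless $2\times2$ matrices. The factor $\mathrm{SL}_2$ in rows 22 and 23 acts on $\langle23\rangle$ and is split in every twist.

Outside rows 3, 9 and 20, the group $\pi_0(Z)$ has odd order, by Propositions 4.2 and 4.3. For $\sigma_0$, Lemma 3.2(1) then gives a single class. For $\sigma$, Lemma 3.2 shows that $\mathrm H^1Z^\circ$ consists of the trivial class and the listed $c$. A 3-group cannot merge two classes. It cannot merge the three classes of row 18 either, since their real Lie algebras are not all isomorphic.

In rows 3 and 20, $\pi_0(Z)$ has order $2\cdot3^k$, and $\rho$ is nontrivial in the quotient of order 2. The group $Z^\circ$ is trivial in row 3. In row 20 it is a torus whose coordinates $t_4,t_5,t_7,t_8$ are permuted by $\rho$ and $\pi$. So each real structure has exactly two classes, those of $1$ and $\rho$.

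In row 9, $e$ is a multiple of $e_1\wedge47+(-e_1-e_2)\wedge58+e_2\wedge69$. The group $Z^\circ$ is the torus with $t_4t_5t_6=1$ and $t_{j+3}=t_j^{-1}$ for $j=4,5,6$. The three summands of $e$ are permuted by real matrices in $Z$ that commute with $\pi$, and $\rho$ is a transposition. So the image of $Z$ in $L_{\rm ad}$ is all of $C$, an extension of $\mathfrak S_3$ by this torus.

Over the class of $\rho$ the twisted torus is $\mathbb C^\times$ for both real structures, giving one orbit each. Over the trivial class it is split for $\sigma_0$, giving one orbit. For $\sigma$ it is $\mathrm U(1)^2$, which has four classes. The group $\mathfrak S_3$ fixes the trivial class and permutes the other three transitively. This gives two orbits, those of $1$ and $[4578]$. $\square$

Propositions 5.1, 5.2, 6.2, 7.1 and 7.2 prove Theorem 1.1.

**Remark 7.3.** Our numbers of orbits and our equivalence groups agree with those in the June 2021 version of [BGL1], except in two places.

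- For the semisimple part $p^{5,2}_\lambda$ (our $k=5$, $\tau=\kappa$), that paper lists 27 orbits, while Proposition 7.1 gives $4\cdot7=28$. Its row 10 needs a second representative, with the opposite sign of $e_{126}$.
- For $p^{3,4}_{\lambda,\mu}$ (our $k=3$, $\tau=\nu$), the equivalence group has order 12 rather than 4. Indeed, $\mathrm{diag}(\zeta,\zeta^2,1,1)\in W$ replaces $w$ by $\zeta w$.
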